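# The lattice property for dual Artin groups beyond Euclidean type

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(W,S)$ be a Coxeter system of finite rank $n$, with diagram $\Gamma$ and labels $m_{st}\in\{2,3,\dots,\infty\}$. A *commuting pair* is a pair of generators with label $2$, that is, a non-edge of $\Gamma$. Write $\ell$ for reflection length, and $u\le v$ if $\ell(u)+\ell(u^{-1}v)=\ell(v)$. For a Coxeter element $w$, the interval $[1,w]$ defines the dual Artin group. It is a Garside structure, with possibly infinitely many generators, exactly when it is a lattice.

**Previous results.** McCammond [M], completing work of Digne [D06, D12], settled the Euclidean case. There $[1,w]$ is a lattice exactly in types $\tilde C$ and $\tilde G_2$, and in type $\tilde A$ when $w$ is *cyclic*, meaning a product of the generators in order around the cycle.

The interval is also a lattice for finite groups [Be03, BW], when all labels are $\infty$ [Be06], and in rank three [DPS]. The general question is raised in [P]. Gobet [G] describes it as entirely open outside these cases and gives one new family of non-lattices: certain 4-cycles with two opposite labels odd and the other two equal. The lattice property for labels $\ge6$ was announced in [M05, Theorem 4.11], but according to [O] no complete proof has appeared.

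**New results.** We extend McCammond's classification to all connected diagrams of rank at least five with at least two non-edges. The labels and the Coxeter element are arbitrary.

**Theorem A.** *Let $\Gamma$ be connected, with $n\ge5$ and at least two commuting pairs. Then $[1,w]$ is a lattice if and only if $W$ is finite, or has type $\tilde C_{n-1}$, or has type $\tilde A_{n-1}$ with $w$ cyclic.*

**Theorem B.** *Let $\Gamma$ be connected, with $n=4$ and at least two commuting pairs, and let $W$ be neither finite nor Euclidean. Then $[1,w]$ is not a lattice, except possibly in these cases:*

- *$\Gamma$ is a path with labels $(m,3,3)$;*
- *$\Gamma$ is a triangle with a pendant edge labelled $3$;*
- *$\Gamma$ is a 4-cycle with labels in $\{3,4\}$ and $w$ is cyclic.*

The hypothesis of two commuting pairs cannot be weakened in any rank.

**Theorem C.** *The interval $[1,w]$ is a lattice for every Coxeter element $w$ if either*

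1. *all labels are at least $5$, or*
2. *one label is $2$ and all the others are $\infty$.*

*In both cases the dual presentation is a Garside structure on the Artin group.*

**Corollary D.** *For an irreducible right-angled Coxeter group, $[1,w]$ is a lattice if and only if there is at most one commuting pair.*

The corollary follows from the three theorems, since a connected diagram of rank at most three has at most one non-edge.

The classification is not complete. In rank at least five we leave open complete diagrams with a label $3$ or $4$, and diagrams with exactly one non-edge and some finitely labelled edge. In rank four we leave open these cases and the exceptions in Theorem B.

## 2. Exceptional sequences

Use the geometric representation, with $\alpha_s\cdot\alpha_t=-2\cos(\pi/m_{st})$ and $\alpha_s\cdot\alpha_s=2$. The *weight* of two roots is $g_{\alpha\beta}=-\alpha\cdot\beta$, so that $s_\alpha\beta=\beta+g_{\alpha\beta}\alpha$. The labels $3,4,5,6,\infty$ give weights $1,\sqrt2,\varphi,\sqrt3,2$, where $\varphi^2=\varphi+1$. An edge is *heavy* if its label is at least $4$.

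In §§2–5 we allow $w$ to be any conjugate of a Coxeter element. Let $u\le w$. A sequence of roots is *exceptional below $u$* if its reflections begin a reduced reflection factorization of $u$. We omit "below $w$".

This property is preserved by sign changes, by taking subsequences, and by the Hurwitz moves
$$(\alpha,\beta)\mapsto(s_\alpha\beta,\alpha),\qquad(\alpha,\beta)\mapsto(\beta,s_\beta\alpha).$$
In particular, consecutive orthogonal roots can be swapped. If $(\beta_1,\dots,\beta_k)$ is exceptional below $u$, then moving one root through a full factorization shows that
$$(\beta_2,\dots,\beta_k,u^{-1}\beta_1)\quad\text{and}\quad(u\beta_k,\beta_1,\dots,\beta_{k-1})\tag{1}$$
are too. A cyclic permutation of an exceptional sequence is exceptional for a conjugate of $w$.

Call an exceptional sequence *bad* if the interval below its product is not a lattice. Badness is invariant under Hurwitz moves and cyclic permutations. A sequence with a bad subsequence is bad.

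Igusa and Schiffler [IS] proved that Hurwitz moves act transitively on the reduced factorizations of $w$. Consequently there is a bilinear *Euler form* (see [HK, G]) such that $\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle=\alpha\cdot\beta$ and every exceptional sequence satisfies
$$\langle\beta_i,\beta_i\rangle=1,\qquad \langle\beta_i,\beta_j\rangle=-g_{\beta_i\beta_j},\qquad\langle\beta_j,\beta_i\rangle=0\qquad(i<j).\tag{2}$$
Indeed, define the form by (2) on one factorization of $w$; Hurwitz moves preserve (2).

The roots of a reduced factorization of $u$ span a subspace $V_u$ of dimension $\ell(u)$. This subspace is independent of the factorization, since it is the common kernel of the forms $\langle\beta,-\rangle$ for $\beta$ in a reduced factorization of $u^{-1}w$. By (2), the Euler form has positive determinant on $V_u$. Also
$$\langle y,ux\rangle=-\langle x,y\rangle\qquad(x,y\in V_u).\tag{3}$$
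This follows from (1) and (2) when $x$ is the last root of a factorization of $u$, and such roots span $V_u$.

## 3. A construction of bowties

**Lemma 1.** *Let $(a,b,c)$ and $(b,c,d)$ be exceptional below $u$, with $a\perp b$, $c\perp d$ and $g_{bd}\ne0$. Suppose that*
$$\Pi:=\langle a,d\rangle\bigl(\langle d,a\rangle-g_{ac}g_{bc}g_{bd}\bigr)\ge1.$$
*Put $Y_1=s_cb$ and $Y_2=u^{-1}s_bc$. Then $[1,u]$ is not a lattice if $\ell(u)=4$, or if $\ell(u)=5$ and $\langle Y_1,Y_2\rangle\langle Y_2,Y_1\rangle\ge1$.*

*Proof.* Put $X_1=s_ca$, $X_2=s_bd$ and $Z=s_bc$. Hurwitz moves give
$$(a,b,c)\to(c,X_1,Y_1),\qquad (b,d,c)\to(X_2,c,Y_1),$$
$$(b,a,c)\to(Z,b,X_1),\qquad (b,c,d)\to(Z,X_2,b).$$
By (1), all four pairs $(X_i,Y_j)$ are exceptional below $u$. Thus $s_{X_i}\le us_{Y_j}$.

From (2) and (3) we get
$$\langle X_1,b\rangle=0,\quad\langle X_2,b\rangle=g_{bd},\quad\langle Y_1,b\rangle=1,\quad\langle Y_2,b\rangle=-\langle b,Z\rangle=0.$$
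So $X_1\ne\pm X_2$ and $Y_1\ne\pm Y_2$. Expanding $X_1=a+g_{ac}c$ and $X_2=d+g_{bd}b$ gives $\langle X_1,X_2\rangle\langle X_2,X_1\rangle=\Pi$.

Suppose that $z=s_{X_1}\vee s_{X_2}$ exists. Then $z\le us_{Y_j}$, so $s_{Y_j}\le z^{-1}u$ for both $j$. Hence $z$ and $z^{-1}u$ both have length at least $2$.

If $\ell(z)=2$, then $X_1,X_2$ is a basis of $V_z$. In this basis the Euler determinant is $1-\Pi\le0$, a contradiction. Otherwise $\ell(u)=5$ and $\ell(z^{-1}u)=2$, and the same argument applies to $Y_1,Y_2$. ∎

For an indexed sequence of roots $\alpha_i$ we write $s_i$ and $g_{ij}$.

**Lemma 2.** *The following exceptional sequences are bad.*

**(S)** *$(a,b,c,d)$ with $a\perp b$, $c\perp d$ and the other four weights at least $1$.*

**(P)** *$(x,b,c,f)$ with $x\perp b,c$, such that $\lambda_v=g_{vf}$ satisfies*
$$\lambda_x^2\ge2,\qquad \mu:=\lambda_b\lambda_c(g_{bc}+\lambda_b\lambda_c)\ge1.$$

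**(L)** *$(\alpha_1,\dots,\alpha_4)$ with $g_{13}=g_{24}=0$, $g_{12},g_{34}\ge1$, $g_{14}\ge0$ and $g_{23}\ge\varphi$.*

**(W)** *$(\alpha_1,\dots,\alpha_5)$ with $g_{13}=g_{24}=0$ and all other weights at least $1$.*

*Proof.* In each case apply Lemma 1 with $u$ the product of the sequence.

(S) Here $\Pi=g_{ac}g_{ad}g_{bc}g_{bd}$.

(P) Use the roots $x,\ b,\ s_fc,\ s_fx$. Both required triples are obtained by swapping orthogonal roots, moving $f$ to the left and deleting it. We find $\Pi=(\lambda_x^2-1)(\lambda_x^2\mu-1)\ge1$.

(L) Take $(a,b,c,d)=(u\alpha_2,u\alpha_4,\alpha_1,\alpha_3)$. The two triples are exceptional by (1). With $g=g_{23}$,
$$\langle d,a\rangle=g,\qquad\langle a,d\rangle=2g-g^3,$$
$$g_{ac}=-g_{12}(g^2-1),\qquad g_{bd}=-g_{34}(g^2-1),\qquad g_{bc}=g_{14}+g_{12}\,g\,g_{34}.$$
Thus $\Pi\ge g^4(g^2-2)^2\ge\varphi^2$.

(W) Put $\lambda_i=g_{i5}$ and take $(a,b,c,d)=(\alpha_3,\alpha_1,s_5\alpha_4,s_5\alpha_2)$. The triples are exceptional as in (P). The weights $g_{ac},g_{bc},g_{bd}$ are at least $1$, and
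$$\Pi=\lambda_2\lambda_3(g_{23}+g_{ac}g_{bc}g_{bd})\ge1.$$
By (3), $\langle Y_2,Y_1\rangle=-\langle s_cb,s_bc\rangle=-g_{bc}=-(g_{14}+\lambda_1\lambda_4)$. Moreover $Y_1\cdot Y_2=(s_3s_5\alpha_1)\cdot(s_2s_5\alpha_4)$. Expanding gives
$$-\langle Y_1,Y_2\rangle=\lambda_1\lambda_3g_{34}+\lambda_2\lambda_4g_{12}+\lambda_1\lambda_4(\lambda_2^2+\lambda_3^2+g_{23}\lambda_2\lambda_3-1)\ge1.$$
So the second condition of Lemma 1 holds. ∎

## 4. Producing large weights in rank five

The *graph* of a sequence joins its non-orthogonal roots. Hurwitz moves preserve connectedness of this graph.

**Lemma 3.** *Let $(x,b,c,f,f')$ be exceptional and connected, with $x\perp b,c$. It is bad if either*

1. *$|g_{ff'}|>2$, or*
2. *$g_{ff'}=2$ and $q:=\delta_x^2+\delta_b^2+\delta_c^2+g_{bc}\delta_b\delta_c\ne0$, where $\delta=f+f'$ and $\delta_v=\delta\cdot v$.*

*Proof.* Put $r=s_fs_{f'}$. Each sequence $(x,b,c,r^kf,r^kf')$ is obtained from the given one by Hurwitz moves and sign changes.

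(1) On the plane $F$ spanned by $f,f'$, the map $r$ has eigenvalues $\rho^{\pm1}$ with $\rho>1$. By connectedness, $x$ is not orthogonal to $F$. If $b\perp c$, neither are $b$ and $c$. Otherwise at least one of $b,c$ is not orthogonal to $F$, and after at most one Hurwitz move on $(b,c)$ neither is.

For $v\in\{x,b,c\}$ we therefore have $v\cdot r^kf=A_v\rho^k+B_v\rho^{-k}$ with $(A_v,B_v)\ne(0,0)$. Inner products of roots take only finitely many values in $(-2,2)$ [BB, §4.5]. This forces $A_v\ne0$. All three inner products thus tend to infinity in absolute value, and $(x,b,c,r^kf)$ satisfies (P) for large $k$.

(2) Now $r^kf=f+2k\delta$ and $r^kf'=f'-2k\delta$. Put $h=s_xs_bs_c$. Moving $r^kf$ to the front and permuting cyclically gives $(x,b,c,r^kf',hr^kf)$. The weight of the last two roots is a polynomial in $k$ with quadratic coefficient $4\,h\delta\cdot\delta=-4q$. So (1) applies for large $k$. ∎

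Call an exceptional sequence *positive* if all its weights lie in $\{0\}\cup[1,\infty)$. The simple roots of any induced subdiagram, in the order given by a Coxeter element, form a positive sequence.

If consecutive roots $\alpha,\beta$ are joined by an edge, we may *contract* that edge, replacing both roots by $s_\beta\alpha=\alpha+g_{\alpha\beta}\beta$. The result is positive, its graph is the contracted graph, and no weight decreases. If the result is bad, so is the original sequence.

A path in the graph is *increasing* if it follows the order of the sequence.

**Lemma 4.** *Consider a connected positive sequence of five roots whose graph is not a 5-cycle. Suppose its roots are $x,b,c,f,f'$ in some order beginning with $f$, where $x\perp b,c$ and $g_{bc}\le2$. If there are two distinct increasing paths from $f$ to $f'$, the sequence is bad.*

*Proof.* Write the sequence as $(f,A,f',A')$. Let $f''$ be the image of $f'$ under the product of the reflections in $A$. Hurwitz moves and a cyclic permutation give $(A,A',f,f'')$.

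The weight $g_{ff''}$ is the sum, over increasing paths from $f$ to $f'$, of the products of their weights. So $g_{ff''}\ge2$. By Lemma 3 it remains to exclude the case $g_{ff''}=2$, $q=0$, where $\delta=f+f''$.

If $g_{bc}=2$, then $q=\delta_x^2+(\delta_b+\delta_c)^2$. The vector $b+c$ is fixed by $s_x,s_b,s_c$, so $\delta_b+\delta_c=(f+f')\cdot(b+c)$. This is negative by connectedness.

If $g_{bc}<2$, then $q=0$ makes $\delta$ orthogonal to all five roots. Its coefficients are nonnegative, so by connectedness they are all positive. The graph contains a cycle on at most four vertices; let $\varepsilon$ be their sum. Then $\varepsilon\cdot v\le0$ for all five roots $v$, with strict inequality for some $v$ outside the cycle. Thus $\varepsilon\cdot\delta<0$, a contradiction. ∎

**Lemma 5.** *The following are bad:*

1. *a positive sequence $(\alpha_1,\dots,\alpha_5)$ whose graph is a 5-cycle in this order, with $g_{23}\ge\sqrt2$;*
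2. *the simple roots, in order, of a five-vertex path not of type $A_5$, $B_5$, $\tilde C_4$ or $\tilde F_4$.*

*Proof.* Put $g_i=g_{i,i+1}$, $u=s_1s_2s_3s_4$ and $h_k=u^{-k}s_4s_3$. The sequence
$$(h_k\alpha_1,\ h_k\alpha_3,\ h_k\alpha_4,\ h_k\alpha_2,\ \alpha_5)$$
has the same product as the original one. It has the shape required in Lemma 3, with $g_{bc}=g_3$. Let $G_k$ be the weight of its last two roots. Applying $s_1,s_2,s_3,s_4$ in turn to $h_0\alpha_2=\alpha_2+g_2\alpha_3+g_2g_3\alpha_4$ gives
$$G_1=g_1g_{15}+g_2g_3g_4\,(g_1^2+g_2^2+g_3^2-3).$$

In case (1), $G_1\ge1+\sqrt2>2$.

In case (2) it suffices to show $G_1\ge2$. Indeed, if $G_1=2$ then $g_3<2$. So $q=0$ would give a nonzero nonnegative vector in the radical of the form. The diagram would then be Euclidean, which is excluded.

If an interior edge is heavy, we may assume $g_2\ge\sqrt2$ by reversing the path. (All Coxeter elements of a tree are conjugate.) Then $G_1\ge2$ unless the labels are $(3,4,3,3)$, which is $\tilde F_4$.

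Otherwise we may assume $g_1\ge\varphi$. Then $G_1=g_4(g_1^2-1)\ge2$ unless the labels are $(5,3,3,3)$. In that case the coordinates of $h_k\alpha_2$ for $k=0,1,2,3$ are
$$(0,1,1,1),\quad(\varphi,\varphi^2,\varphi^2,\varphi),\quad(\varphi^2,\varphi^3,2\varphi,\varphi),\quad(\varphi^3,3\varphi+1,\varphi^3,\varphi^2).$$
Hence $G_3=\varphi^2>2$. ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem A

The listed cases are lattices by [Be03, BW, D06, D12]. In every other case we find a bad sequence.

**Case 1: $\Gamma$ is a tree.** We may order the generators as we like. An induced subdiagram of type $\tilde D$, $\tilde E$ or $\tilde F_4$ gives a bad sequence by [M]. Here the interval $[1,u]$ below its product is the same in $W$ as in the parabolic subgroup, because all its roots lie in $V_u$. This settles the trees with no heavy edge, since those of infinite type contain some $\tilde D$ or $\tilde E$.

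Suppose there are a heavy edge and a vertex $v$ of degree at least three. Take the path that starts at $v$ and ends with the heavy edge, and let $x$ be its last vertex. Contract the rest of this path to a root $f$. Two further neighbours $b,c$ of $v$ give a sequence satisfying (P).

Finally, a path not of type $A$, $B$ or $\tilde C$ has a heavy interior edge or an end label at least $5$. So does one of its five-vertex subpaths. That subpath is $\tilde F_4$ or is covered by Lemma 5(2).

**Case 2: $\Gamma$ has a cycle but no triangle.** Let $C$ be a shortest cycle, of length $k\ge4$. Orient its edges from earlier to later generators.

Suppose at least two edges point each way around $C$. Cyclic permutations and orthogonal swaps turn sources into sinks and conversely. So we can arrange that $C$ consists of two directed paths from one source to one sink, each of length at least two. Contract the interior of each path to one root. A cyclic permutation then gives (S).

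Otherwise the vertices of $C$ occur in cyclic order. If $\Gamma=C$, then $k\ge5$ and some edge is heavy. A cyclic permutation and contractions reduce to Lemma 5(1).

If $\Gamma\ne C$, choose $x\notin C$ adjacent to $C$. There are two possibilities.

- *$x$ has one neighbour on $C$.* Reorder to $(\alpha_1,\dots,\alpha_k,x)$, with $\alpha_1$ that neighbour. Contract $\alpha_3,\dots,\alpha_{k-1}$ to a root $c$. Lemma 4 applies with $f=\alpha_1$, $b=\alpha_2$ and $f'=\alpha_k$, since $g_{bc}=g_{23}\le2$.
- *$x$ has more than one.* By minimality of $C$, we have $k=4$ and the neighbours are two opposite vertices $f,f'$. These have three pairwise orthogonal common neighbours. Two of the three lie in the same gap between $f$ and $f'$ in the cyclic order of the sequence. Lemma 4 applies after a cyclic permutation, exchanging $f$ and $f'$ if necessary.

**Case 3: $\Gamma$ has a triangle.** We first reduce to $n=5$. Let $K$ be a maximal connected vertex set that contains a triangle and at most one commuting pair. Let $v\notin K$ be adjacent to $K$, so that $K\cup\{v\}$ has at least two commuting pairs.

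If $|K|\le4$, enlarge $K\cup\{v\}$ to a connected set of size five. Otherwise keep $v$ and four vertices of $K$, including a neighbour of $v$ and the at most three vertices of $K$ that occur in two chosen commuting pairs. Either way we get a connected five-vertex diagram with a triangle and two commuting pairs.

If no vertex lies in two commuting pairs, there are exactly two such pairs and they are disjoint. If they interlace in the cyclic order of the sequence, (W) applies. Otherwise (S) applies.

Now suppose some vertex has degree at most two. We claim that the vertices can be named $x,b,c,f,f'$ so that $x\perp b,c$ and one of the following holds:

- $f,f'$ are adjacent and have a common neighbour;
- $f,f'$ have three common neighbours.

Either condition gives two increasing paths after a cyclic permutation, possibly exchanging $f$ and $f'$. Lemma 4 then finishes the proof.

If a vertex of degree two lies in a triangle, take it as $x$ and its neighbours as $f,f'$. Otherwise fix a triangle $\Delta$. The other two vertices can be named $x,y$ with $\deg x\le2$, and each vertex of $\Delta$ is adjacent to $x$ or $y$.

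If $x$ and $y$ are not adjacent, choose $f,f'\in\Delta$ to include the neighbours of $x$. If they are adjacent, put $f=y$ and write $\Delta=\{f',b,c\}$ with $x\perp b,c$. Then $b,c$ are common neighbours of $f$ and $f'$. Moreover $f'$ is adjacent to $f$ or to $x$. This proves the claim. ∎

### Proof of Theorem B

The diagram is a three-armed star, a triangle with a pendant edge, a 4-cycle or a path.

The star has a heavy edge, since $W$ is infinite, so (P) applies. It also applies to a triangle with a heavy pendant edge. For a 4-cycle, use (S) if $w$ is not cyclic, and (L) if $w$ is cyclic and some label is at least $5$.

Consider a path with labels $(m_1,m_2,m_3)$. If $m_2\ge5$, use (L). Up to reversal, the remaining cases have $m_1\ge4$, and either $m_2=4$, or $m_2=3$ and $m_3\ge5$. Start from $(\alpha_1,\alpha_3,\alpha_4,\alpha_2)$ and put $g=g_{34}$.

- If $m_2=4$, replace the middle pair by $(s_3\alpha_4,\alpha_3)$. Then $\mu=2g^2$.
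- If $m_2=3$, replace it by $(s_3s_4\alpha_3,s_3\alpha_4)$. Then $\mu=g^2(g^2-1)(g^2-2)$.

In both cases (P) applies. ∎

## 6. Loops and twists

We turn to Theorem C. Write $w=s_1\cdots s_n$.

Let $D$ be a disc with punctures $p_1,\dots,p_n$, in order at the vertices of a convex polygon. Join each puncture to $\partial D$ by a radial cut. Fix an interval $I\subset\partial D$ between cuts $n$ and $1$.

A *loop* is a simple path with both ends in $I$, up to isotopy. Together with a subinterval of $I$ it bounds a disc, and we orient it around this disc in the direction of increasing indices. Order loops by inclusion of their discs. Bessis [Be06] proved that this poset is a lattice.

The cuts crossed by a loop $\gamma$ spell a word, with value $\pi(\gamma)\in W$. The braid group acts transitively on maximal chains of loops, compatibly with the Hurwitz action. By [IS], therefore, $\pi$ is an order-preserving map onto $[1,w]$, and every chain lifts.

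**Lemma 6.** *If every configuration $u_0\le u_1\ge u_2\le u_3\ge u_0$ in $[1,w]$ lifts to such a configuration of loops, then $[1,w]$ is a lattice.*

*Proof.* The join of the lifts of $u_0,u_2$ projects to an element above $u_0,u_2$ and below $u_1,u_3$. So minimal upper bounds are unique. Since the poset is bounded and has finite height, it is a lattice. ∎

### Words

Draw a family of disjoint loops with the fewest crossings of the cuts, and cut $D$ open. The loops become disjoint segments, whose endpoints along each slit are glued symmetrically about its tip. No segment joins a slit to itself, since an innermost one would give a removable bigon or a closed component.

So no word has two equal consecutive letters. The word determines the loop, because it determines the number of segments joining each pair of sides. We pad each word with a letter $0$, standing for $I$, at both ends.

The picture gives two restrictions on the words of a family (compare [O]).

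**(N1)** If $ab$ and $cd$ are subwords, then $\{a,b\}$ and $\{c,d\}$ do not interlace in the cyclic order $0,1,\dots,n$.

**(N2)** If $asb$ and $csd$ are subwords, then the intervals spanned by $a,b$ and by $c,d$ are nested, in the linear order obtained by cutting the cyclic order at $s$.

### Twists

Let $\tilde D\to D$ be the cover branched with order two at the punctures, with deck group $\langle s_i\mid s_i^2\rangle$. It is a planar thickening of the Cayley tree of this group, with an extra leaf labelled $0$ at each vertex. Lifts of loops follow the paths that spell their words. Distinct lifts of the loops in a family are disjoint.

A *chord* $e=\{s,t\}$ is the straight segment joining two punctures, and $m_e$ is its label. A component $L$ of its preimage follows a line in the tree labelled $\cdots stst\cdots$. Number the vertices of that line by $\mathbb Z$.

An *$e$-syllable* of a padded word is the possibly empty subword between two successive letters not in $e$. It gives a lift that joins $L$ at one vertex and leaves at another, possibly the same. The syllable is *crossing* if the lift passes from one side of $L$ to the other. If it attaches on the left at $v$ and on the right at $v+k$, its *twist* is $k$, and its length is $|k|$.

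These data depend only on the syllable and on the sides of $e$ containing its two flanking letters. A syllable of length at least $3$ is crossing, since otherwise its lift would meet its own translate by $2$. Let $T_e(\gamma)$ be the set of twists of $\gamma$.

The half twist $\sigma_e$ slides the two sides of $L$ past each other by two steps. So it adds $2$ to the twist of each crossing $e$-syllable and leaves the rest of the word unchanged. It follows that:

- $\sigma_e^{m_e}$ preserves $\pi$ when $m_e<\infty$;
- $\sigma_e$ fixes $\gamma$ when $T_e(\gamma)=\emptyset$;
- twists along chords disjoint from $e$ commute with $\sigma_e$ and preserve $T_e$.

Call $e$ *long* for $\gamma$ if $\gamma$ has an $e$-syllable of length at least $4$.

**Lemma 7.** *The following hold in a family of disjoint loops.*

1. *Two twists at $e$ differ by at most $2$, and differ by exactly $2$ only if both are odd.*
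2. *Distinct long chords are disjoint.*
3. *If $e'$ is long for $\gamma$ and meets a chord $e\ne e'$, then $T_e(\gamma)$ contains a number $\epsilon(e,e')$ that depends only on the two chords.*

*Proof.* (1) Lifts attached at $(v,v+k)$ and $(v',v'+k')$ intersect if $v<v'<v+k-k'$. Deck transformations preserving $L$ replace $v'$ by $v'\pm2$ or by $1-v'-k'$. They produce an intersection if $k-k'\ge3$, or if $k-k'=2$ and $k'$ is even.

(2) By (N1), long chords do not cross. By (N2), $tst$ and $rsr$ cannot both occur when $t\ne r$, so long chords share no endpoint.

(3) If $e$ and $e'$ cross, a long $e'$-syllable contains an empty crossing $e$-syllable. If $e=\{s,t\}$ and $e'=\{s,r\}$, it contains $rsr$, whose middle letter is a crossing $e$-syllable. ∎

## 7. Proof of Theorem C(1)

Assume all labels are at least $5$. Call a loop *short* if $|k|\le m_e+1$ for all $e$ and all $k\in T_e$. The next lemma adapts an argument of O'Brien [O], who also credits unpublished work of Kluitmann.

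**Lemma 8.** *If $\gamma,\gamma'$ are short and $\pi(\gamma)=\pi(\gamma')$, then $\gamma'=\prod_{e\in E}\sigma_e^{\pm m_e}\gamma$ for a set $E$ of pairwise disjoint chords. For $e\in E$, the sets $T_e(\gamma)$ and $T_e(\gamma')$ are nonempty; one lies in $[4,\infty)$ and the other in $(-\infty,-4]$.*

*Proof.* Call an $e$-syllable *critical* if its length $l$ is $m_e-1$, $m_e$ or $m_e+1$. To *flip* it is to replace it by the alternating word of length $2m_e-l$ that starts with the other letter. This preserves its value in $W$. Critical syllables have length at least $4$, so they do not overlap, by Lemma 7(2).

We claim that flipping any set of critical syllables of $\gamma$ creates no subword $srsr$ with $\{s,r\}$ not long for $\gamma$. The two middle letters of such a subword lie outside the critical syllables. So it comes from a subword $arsb$ of $\gamma$, and by symmetry we may assume $a\ne s$.

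Then $\{s,a\}$ is long, so $asa$ occurs in $\gamma$, and (N2) forces $b\ne r$. Hence $\{r,b\}$ is long as well. Applying (N2) to $brb$ and $ars$ shows that these two long chords meet. This contradicts Lemma 7(2) and proves the claim.

Consider the words obtained by flips in which every critical $e$-syllable has length at most $m_e$. They have no equal consecutive letters, and by the claim they are closed under braid moves. By Tits' solution of the word problem [BB, §3.3], they are exactly the reduced words for $\pi(\gamma)$. The same holds for $\gamma'$. Hence the word of $\gamma'$ is obtained from that of $\gamma$ by flips.

Suppose an $e$-syllable is flipped, say from twist at least $4$ to twist at most $-4$. By Lemma 7(1), all of $T_e(\gamma)$ is positive and all of $T_e(\gamma')$ is negative. An unflipped crossing $e$-syllable would keep its twist, because its flanking letters stay on the same sides of $e$. So every crossing $e$-syllable is flipped, and this is exactly the effect of $\sigma_e^{-m_e}$. ∎

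Take $u_0,\dots,u_3$ as in Lemma 6, with indices modulo $4$. Lift each comparable pair $(u_i,u_{i+1})$ to a comparable pair of loops $P_i=(\gamma_i^+,\gamma_{i+1}^-)$ of minimal total word length.

These loops are short. Indeed, if some twist at $e$ were at least $m_e+2$, all twists of the pair at $e$ would be at least $m_e$. Then $\sigma_e^{-m_e}$ would shorten the pair. Negative twists are handled symmetrically.

By Lemma 8,
$$\gamma_i^+=\prod_{e\in E_i}\sigma_e^{c_i(e)m_e}\,\gamma_i^-,\qquad c_i(e)=\pm1.$$
Put $c_i(e)=0$ for $e\notin E_i$, and let $E=\bigcup E_i$. The chords in $E_i\cup E_{i+1}$ are long for $P_i$, so they are pairwise disjoint.

For each $e\in E$ we now choose integers $d_i(e)$ such that
$$d_{i-1}(e)=d_i(e)+c_i(e)\quad\text{unless}\quad T_e(\gamma_i^+)=T_e(\gamma_i^-)=\emptyset.\tag{4}$$

*Suppose $e$ is isolated*, meaning disjoint from every other chord of $E$. If some $T_e(\gamma_i^\pm)$ is empty, then (4) imposes at most three equations and can be solved. Otherwise follow $\max T_e$ around the cycle. Lemma 7(1) gives $|2m_e\sum_ic_i(e)|\le8$. Since $m_e\ge5$, the sum vanishes, and (4) can again be solved.

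*Suppose $e\in E_i$ meets another chord $e'\in E$.* Then $e'\in E_{i+2}$, and $e$ lies in no $E_j$ with $j\ne i$. Also $T_e(\gamma_j^+)=T_e(\gamma_j^-)$ for $j=i\pm1$. We claim that one of these two sets is empty.

Assume both are nonempty, and say $T_e(\gamma_i^+)\subset[4,\infty)$. Two applications of Lemma 7(1) give $T_e(\gamma_{i+1}^\pm)\subset[3,\infty)$ and then $T_e(\gamma_{i+2}^-)\subset[1,\infty)$. Going the other way gives $T_e(\gamma_{i+2}^+)\subset(-\infty,-1]$. But $e'$ is long for both $\gamma_{i+2}^\pm$, so both sets contain $\epsilon(e,e')$. This contradiction proves the claim.

We can therefore solve (4) with a single nonzero value. Take $d_i(e)=-c_i(e)$ if the set at $i+1$ is empty, and $d_{i-1}(e)=c_i(e)$ otherwise.

Now put $h_i=\prod_e\sigma_e^{d_i(e)m_e}$. Its chords are isolated or lie in $E_i\cup E_{i+1}$, so its factors commute. In $h_i\gamma_i^+$ and $h_{i-1}\gamma_i^-$, the factors for non-isolated chords outside $E_i$ act trivially. The remaining chords are pairwise disjoint, so (4) gives $h_i\gamma_i^+=h_{i-1}\gamma_i^-$.

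The pairs $h_iP_i$ thus form a closed lift, and Lemma 6 applies. The dual Artin group is isomorphic to the Artin group by [O, Theorem A], which covers all labels at least $4$. ∎

## 8. Proof of Theorem C(2)

Let $e=\{x,y\}$ be the commuting pair and put $\sigma=\sigma_e$. We may assume $n\ge3$.

**Lemma 9.** *If $\pi(\gamma)=\pi(\gamma')$, then $\gamma'=\sigma^{2c}\gamma$ for some $c\in\mathbb Z$.*

*Proof.* For labels in $\{2,3,\infty\}$, the Hurwitz action is transitive on the reduced factorizations of every element of $[1,w]$ ([HK, Theorem 5.2]; see also [We]). So $\gamma$ and $\gamma'$ extend to maximal chains with the same image. Hence $\gamma'=h\gamma$ for a braid $h$ that preserves $\pi$.

Let $\eta_i$ be the image under $h$ of the standard loop around $p_i$. These loops are disjoint, and $\pi(\eta_i)=s_i$.

A nonempty $e$-syllable that is trivial in $W$ has length divisible by $4$. It is therefore crossing, and its flanking letters lie on opposite sides of $e$. Deleting such syllables thus causes no cancellation. By the normal form theorem for free products, $\eta_i$ differs from the standard loop only by changing the twists of crossing $e$-syllables by multiples of $4$.

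Name $x,y$ so that their standard loops have twists $1$ and $-1$. All other standard twists are $0$. After composing $h$ with a power of $\sigma^2$, we may assume that $\eta_x$ is standard. By Lemma 7(1), every $\eta_i$ is then standard, except that $\eta_y$ might have twist $3$.

In that case $(\eta_x,\eta_y)$ would be the image under $\sigma$ of the standard pair $(y,x)$. This is impossible, since braids preserve the left-to-right order of disjoint loops along $I$. So $h$ now fixes all the standard loops, and hence all loops. ∎

By Lemma 9, a configuration as in Lemma 6 lifts to
$$\gamma_0\le\gamma_1\ge\gamma_2\le\gamma_3\ge\gamma_4=\sigma^{2c}\gamma_0.$$
If some $T_e(\gamma_i)$ is empty, applying $\sigma^{-2c}$ to $\gamma_i,\dots,\gamma_4$ closes the lift. Otherwise we show that $c=0$.

Extend the sequence by $\gamma_{i+4}=\sigma^{2c}\gamma_i$. Give all even loops the same pair of endpoints, and all odd loops another pair surrounding it. Draw the loops and $e$ as geodesics for a hyperbolic metric with cone angles $\pi$ at the punctures. Then consecutive loops are disjoint, and each lift of a loop meets $L$ at most once.

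Let $z_i$ be the first point where $\gamma_i$ meets $e$. Order $e$ from $p_x$ to $p_y$. The order of $z_i$ and $z_{i+1}$ is $4$-periodic in $i$, so there are two cases.

*The order alternates.* Let $\rho_i$ follow $\gamma_i$ to $z_i$ and then run along $e$, away from $z_{i\pm1}$, to a puncture. Consecutive arcs $\rho_i$ are disjoint.

Forget all punctures except $p_x$ and $p_y$. The complement of $\rho_i$ is now a once-punctured disc, so $\rho_{i-1}$ and $\rho_{i+1}$ are isotopic. Hence $\rho_0\simeq\rho_4\simeq\sigma^{2c}\rho_0$. In the twice-punctured disc $\sigma^2$ is the boundary Dehn twist, so $c=0$.

*The order does not alternate.* After shifting indices, $z_0<\dots<z_j>\dots>z_4$ for some $0\le j\le4$. Fix a segment of $L$ lying over $e$. Let $\iota$ be the deck half-turn about its end over $p_x$, and let $\tilde\gamma_i$ be the lift through the point of this segment over $z_i$.

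Let $R_i$ be the closed region between $\tilde\gamma_i$ and $\iota\tilde\gamma_i$. Disjointness gives
$$R_0\subset\dots\subset R_j\supset\dots\supset R_4.$$
So the starting points of $\tilde\gamma_0$ and $\tilde\gamma_4$ both lie in $R_j$. They differ by $(s_xs_y)^{\pm c}$, because the initial segment of $\gamma_4$ is that of $\gamma_0$ followed by $c$ full turns around $e$. But the translates of $R_j$ under distinct powers of $s_xs_y$ are disjoint. Hence $c=0$.

Lemma 6 now gives the lattice property.

Finally, $\sigma^2$ preserves the value of every loop in the Artin group, since the square of a Hurwitz move fixes a commuting pair. By Lemma 9, loops with the same value in $W$ have the same value in the Artin group. By [O, Theorem B], this condition implies that the dual Artin group is isomorphic to the Artin group. ∎
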